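\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\Maps}{\operatorname{Maps}}
\newcommand{\Sign}{\operatorname{Sign}}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bm}{\overline M}
\newcommand{\calE}{\mathcal E}
\newcommand{\calF}{\mathcal F}
\newcommand{\calS}{\mathcal S}
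\newcommand{\calT}{\mathcal T}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Fiber Rotations of Circle Bundles]{Fiber Rotations of Circle Bundles: Rho Invariants and Diffeomorphism Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57S05, 58J28, 57R67, 58J52}

\begin{abstract}
Let $\bm_p$ be the circle bundle with first Chern class $p\omega$ over a closed oriented $2n$-manifold $M$ with $\omega^n\neq 0$, for example an integral symplectic manifold. We prove that for $|p|\geq n+2$, the fiber rotation has infinite order in $\pi_1(\Homeo(\bm_p))$, and hence in $\pi_1(\Diff(\bm_p))$. This bound is optimal for every odd $n\geq 5$. Over an integral K\"ahler surface the order is infinite for every $p$, with exactly two exceptions, the bundles $S^5$ and $\RP^5$ over $\CP^2$. The main tool is a polynomial of degree at most $n$, built from twisted signatures of $M$, which computes the rho invariants of the associated bundles over $S^2$.
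\end{abstract}

\maketitle

\noindent{\bf Keywords:} Circle bundles, diffeomorphism groups, rho invariants, higher torsion, K\"ahler surfaces

\section{Introduction}

A principal circle bundle carries a preferred loop of diffeomorphisms, the rotation of its fibers. For a closed oriented $2n$-manifold $M$ and $\omega\in H^2(M,\Z)$, let $a_p$ be this loop on the bundle $\bm_p$ with first Chern class $p\omega$. Maeda, Rosenberg and Torres-Ardila \cite[Thm.~3.10]{MRT} stated that if $(M,\omega)$ is an integral K\"ahler surface, then $[a_p]$ has infinite order in $\pi_1(\Diff(\bm_p))$ for $|p|\gg0$. They later found that their argument, based on Wodzicki-Chern-Simons forms, proves this only for the isometry group of a particular metric \cite{MRTc}. Egi, Maeda and Rosenberg \cite{EMR} extended the result on isometry groups to symplectic manifolds of dimension divisible by four, again for $|p|\gg 0$.

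In this paper we prove the statement for diffeomorphism groups, and even for homeomorphism groups, in all dimensions and with explicit bounds. The results are as follows.
\begin{itemize}
\item If $\omega^n\neq0$, then $[a_p]$ has infinite order in $\pi_1(\Homeo(\bm_p))$ for all $|p|\geq n+2$ (Thm.~\ref{main}). No K\"ahler or symplectic structure is needed, and the bound depends only on the dimension.
\item The bound is optimal. For each odd $n\geq5$, there is a pair $(M,\omega)$ with $\omega^n\neq 0$ for which $[a_{n+1}]$ has finite order in $\pi_1(\Diff(\bm_{n+1}))$ (Thm.~\ref{sharp}).
\item If $\chi(M)\neq0$, then $|p|\geq3$ suffices for $\pi_1(\Diff(\bm_p))$ (Thm.~\ref{euler}). This is optimal for $\CP^n$.
\item For $n=2$ and $\omega^2\neq0$, we determine exactly when the order in $\pi_1(\Homeo(\bm_p))$ is finite (Thm.~\ref{four}). For K\"ahler surfaces, the order in $\pi_1(\Diff(\bm_p))$ is finite only for the bundles $S^5\to\CP^2$ and $\RP^5\to\CP^2$ (Cor.~\ref{kahler}).
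\end{itemize}

The idea is to use a power of $a_p$ as the clutching function of a bundle over $S^2$. If this power is contractible, the total space is homeomorphic to $S^2\times\bm_p$, so its rho invariants vanish. But the total space is also a circle bundle over $S^2\times M$, so these invariants can be computed. They are governed by the values of a single polynomial $Q$ at the $p^{\rm th}$ roots of unity. This polynomial has degree at most $n$, and $Q(1)$ is a nonzero multiple of $\omega^n$, so it cannot vanish at too many of them.

The tools are classical. The formula for the rho invariant of a circle bundle is due to Atiyah and Singer \cite[\S7]{AS}, and Wall \cite[Ch.~14]{Wall} used it to study fake projective spaces and lens spaces. Hsiang and Jahren \cite{HJ} studied the homotopy groups of diffeomorphism groups of high dimensional spherical space forms by surgery and algebraic $K$-theory, and our proof of optimality follows this general scheme. Theorem \ref{euler} is a short deduction from formulas of Bismut-Lott \cite{BL} and Ma \cite{Ma}; the role of Euler characteristics in the higher torsion of compact group actions was brought out by Bunke \cite{Bunke}. For the smaller group of strict contactomorphisms, Casals and Sp\'a\v cil \cite{CS} showed by Chern-Weil theory that the fiber rotation over a symplectic base has infinite order, with no restriction on $p\neq 0$.

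In \S2, we recall the rho invariant and higher analytic torsion, and compute them for the clutched bundles. In \S3, we prove the theorems on fiber rotations and give examples. Appendix A contains the proof of optimality, and Appendix B compares $\pi_1(\Diff)$ with $\pi_1(\Homeo)$.

\medskip
\noindent{\it Notation:} $M$ is a closed, connected, oriented smooth manifold of dimension $2n\geq2$. We also write $\omega^n$ for the integer $\la\omega^n,[M]\ra$. Cohomology has rational coefficients unless indicated, and pullbacks of classes are often suppressed. $L=\prod x_i/\tanh x_i$ is the Hirzebruch class, $\mu_p\subset S^1$ is the group of $p^{\rm th}$ roots of unity, and $\varphi$ is Euler's function. Groups of maps are based at the identity.

\section{\bf Secondary Invariants of Circle Bundles}

The bundle $\bm_{-p}$ is $\bm_p$ with the inverse action. The loop $a_0$ has infinite order, since its orbits do in $\pi_1(M\times S^1)$. We therefore take $p\geq1$ in all proofs.

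Set $P=\bm_1$, so that $\bm_p=P/\mu_p$. The action $a_1$ on $P$ covers the action $a_p^p$ on $\bm_p$, where $a^k$ denotes the loop $\lambda\mapsto a(\lambda^k)$. For $k\in\Z$, let
\[
E_k=(D^2\times P)\cup_{a_1^k}(D^2\times P)
\]
be the bundle over $S^2$ with clutching function $a_1^k$. It is also a principal circle bundle over $S^2\times M$, with first Chern class
\begin{equation}\label{chern}
c_1(E_k)=\omega+kt .
\end{equation}
Here $t$ is a suitable generator of $H^2(S^2,\Z)$, and we orient $S^2$ by $t$. The quotient $E_k/\mu_p\to S^2$ has fiber $\bm_p$ and clutching function $a_p^{pk}$.

\subsection{The rho invariant}

Let a finite group $G$ act freely, preserving orientation, on a closed oriented topological manifold $Y$ of odd dimension. Some multiple $rY$ bounds a compact free $G$-manifold $W$. For $g\neq1$, the number
\[
\rho(g,Y)=r^{-1}\Sign(g,W)
\]
is independent of $r$ and $W$, where $\Sign(g,W)$ is the $G$-signature. See \cite[\S7]{AS} for smooth manifolds and \cite[\S14B]{Wall} for topological manifolds. We use two properties.

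\medskip
\noindent(R1) $\rho$ is invariant under orientation preserving equivariant homeomorphisms, and changes sign with the orientation. If $W$ is a free $G$-cobordism from $Y_0$ to $Y_1$, then $\Sign(g,W)=\rho(g,Y_1)-\rho(g,Y_0)$.

\medskip
\noindent(R2) \cite[\S\S6--7]{AS} Let $\xi$ be a complex line bundle over a closed oriented smooth manifold $X$ of even dimension, with $x=c_1(\xi)$. Let $\mu_p$ act by scalars on the sphere and disk bundles. Then for $z\in\mu_p\setminus\{1\}$,
\[
\rho(z,S(\xi))=\Sign(z,D(\xi))-\left\la\frac{ze^{2x}+1}{ze^{2x}-1}\,L(X),[X]\right\ra .
\]

Other conventions change signs or replace $z$ by $\bar z$, which does not affect our arguments. A reflection of $S^2$ reverses the orientation of $S^2\times P$, so (R1) gives
\begin{equation}\label{rhozero}
\rho(z,S^2\times P)=0.
\end{equation}

\subsection{The signature polynomial}

\begin{defn}\label{defQ}
Define rational functions $F$ and $Q=Q_{M,\omega}$ of $z$ by
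\[
F(z)=\left\la\frac{ze^{2\omega}}{(1-ze^{2\omega})^2}\,L(M),[M]\right\ra=\frac{z\,Q(z)}{(1-z)^{n+2}}.
\]
We call $Q$ the {\it signature polynomial} of $(M,\omega)$.
\end{defn}

\begin{lem}\label{Qlem}
$Q$ is a polynomial with integer coefficients and degree at most $n$. It satisfies
\[
Q(1)=2^n(n+1)\,\omega^n,\qquad z^nQ(1/z)=Q(z).
\]
\end{lem}

\begin{proof}
Set $s(j)=\la e^{2j\omega}L(M),[M]\ra$. For $j\in\Z$, this is the index of the signature operator twisted by the line bundle with Chern class $j\omega$, so it is an integer. Since $w/(1-w)^2=\sum jw^j$, for $|z|<1$ we have
\begin{equation}\label{series}
F(z)=\sum_{j\geq0}j\,s(j)\,z^j .
\end{equation}
Now $js(j)$ is a polynomial in $j$ of degree at most $n+1$, in which $j^{n+1}$ has coefficient $c=2^n\omega^n/n!$. Hence $(1-z)^{n+2}F(z)$ is a polynomial of degree at most $n+1$, with value $(n+1)!\,c$ at $z=1$. By (\ref{series}), it has integer coefficients and no constant term. This proves everything but the symmetry.

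The function $w/(1-w)^2$ is invariant under $w\mapsto1/w$, so replacing $z$ by $1/z$ in $F$ has the same effect as replacing $\omega$ by $-\omega$. Only powers $\omega^i$ with $i\equiv n$ mod $2$ contribute to $F$. Thus $F(1/z)=(-1)^nF(z)$, which is equivalent to $z^nQ(1/z)=Q(z)$.
\end{proof}

\begin{prop}\label{rhoprop}
For $z\in\mu_p\setminus\{1\}$,
\[
\rho(z,E_k)=\sigma_k+4kF(z),
\]
where $|\sigma_k|\leq b_{n+2}(S^2\times M)$, and $\sigma_k=0$ if $n$ is odd.
\end{prop}

\begin{proof}
Apply (R2) to $X=S^2\times M$ and $x=\omega+kt$. The disk bundle has dimension $2n+4$ and retracts to $X$, and $z$ acts trivially on its cohomology. Therefore $\sigma_k=\Sign(z,D(\xi))$ is the ordinary signature for $n$ even, and is zero for $n$ odd. This gives the bound on $\sigma_k$.

Set $\psi(x)=(ze^{2x}+1)/(ze^{2x}-1)$. Since $t^2=0$,
\[
\psi(\omega+kt)=\psi(\omega)+kt\,\psi'(\omega),\qquad \psi'(x)=\frac{-4ze^{2x}}{(1-ze^{2x})^2}.
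\]
We have $L(X)=L(M)$, so $\psi(\omega)L(X)$ is pulled back from $M$ and vanishes on $[X]$. The remaining term gives $\la\psi(x)L(X),[X]\ra=-4kF(z)$.
\end{proof}

\begin{exm}\label{cpn}
Let $M=\CP^n$ and let $\omega=h$ be the hyperplane class, so $L(M)=(h/\tanh h)^{n+1}$. With $T=\tanh h$, we have $e^{2h}=(1+T)/(1-T)$ and $dh=dT/(1-T^2)$. Hence
\[
F(z)=\operatorname*{Res}_{T=0}\frac{z\,dT}{T^{n+1}\big((1-z)-(1+z)T\big)^2}=\frac{(n+1)z(1+z)^n}{(1-z)^{n+2}},
\]
and $Q(z)=(n+1)(1+z)^n$.
\end{exm}

\subsection{Higher analytic torsion}

Let $E\to X$ be a smooth bundle with closed, oriented, odd dimensional fibers. Let $\calF\to E$ be a unitarily flat bundle whose restriction to each fiber is acyclic. We use three facts about the Bismut-Lott torsion form; see also the survey \cite{Goette}.

\medskip
\noindent(T1) \cite[\S3]{BL} Its degree two part defines a class $\calT(E\to X,\calF)\in H^2(X,\R)$, independent of the metrics and the horizontal distribution. The class is natural, so it vanishes if $(E,\calF)$ is pulled back from a point.

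\medskip
\noindent(T2) \cite[Cor.~4.14]{BL} Let $\xi\to X$ be a complex line bundle and let $p\geq 2$. Let $\calF$ be the flat line bundle on $S(\xi)/\mu_p$ associated to the cover $S(\xi)$ and the inclusion $\mu_p\subset S^1$. There is a constant $c_p\neq0$ with
\[
\calT(S(\xi)/\mu_p\to X,\calF)=c_p\operatorname{Im}\operatorname{Li}_2(e^{2\pi i/p})\,c_1(\xi).
\]

\noindent(T3) \cite{Ma} Let $E\to X\to S$ be an iterated bundle, where $X\to S$ has closed oriented fibers of even dimension and vertical Euler class $e$. If $\calF$ is unitarily flat and acyclic on the fibers of $E\to X$, then
\[
\calT(E\to S,\calF)=\int_{X/S}e\cup\calT(E\to X,\calF).
\]
(The other terms in Ma's formula vanish under these hypotheses.)

\begin{prop}\label{torprop}
If $p\geq3$, $k\neq0$ and $\chi(M)\neq0$, then $E_k/\mu_p\to S^2$ is not smoothly trivial.
\end{prop}

\begin{proof}
Apply (T2) and (T3) to $E_k/\mu_p\to S^2\times M\to S^2$. Since $e(TM)\cup\omega=0$, (\ref{chern}) gives
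\[
\la\calT(E_k/\mu_p\to S^2,\calF),[S^2]\ra=c_p\,k\,\chi(M)\operatorname{Im}\operatorname{Li}_2(e^{2\pi i/p}).
\]
The function $\theta\mapsto\operatorname{Im}\operatorname{Li}_2(e^{i\theta})$ vanishes at $0$ and $\pi$, and has second derivative $-\frac12\cot(\theta/2)<0$ in between. It is therefore positive at $2\pi/p$, and the torsion is nonzero. On the other hand, every flat bundle on $S^2\times\bm_p$ is pulled back from $\bm_p$. By (T1), the torsion of a trivial bundle over $S^2$ is zero.
\end{proof}

\section{\bf Fiber Rotations and Diffeomorphism Groups}

We now apply these calculations to the loops $a_p$. In \S3.1 we collect elementary facts about circle actions. The results in general dimension are in \S3.2, the classification over $4$-manifolds is in \S3.3, and \S3.4 gives examples.

\begin{defn}
The {\it exceptional set} $\calE=\calE(M,\omega)$ consists of the $p\geq1$ for which $[a_p]$ has finite order in $\pi_1(\Homeo(\bm_p))$.
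\end{defn}

\subsection{Circle actions}

\begin{lem}\label{lift}
Let $q:\tilde X\to X$ be a covering of connected manifolds, and let $\tilde b$ be a circle action on $\tilde X$ covering a circle action $b$ on $X$. If the loop $b$ is contractible through continuous maps, resp.\ homeomorphisms, then $\tilde b$ is contractible through continuous maps, resp.\ homeomorphisms, which commute with all deck transformations.
\end{lem}

\begin{proof}
Let $h:D^2\times X\to X$ extend $b$, so $h_1=\id$. Since $D^2\times\tilde X$ deformation retracts to $\{1\}\times\tilde X$, the map $h\circ(\id\times q)$ has a unique lift $\tilde h$ with $\tilde h_1=\id$. By uniqueness of lifts, $\tilde h$ extends $\tilde b$, and $\gamma\tilde h_s\gamma^{-1}=\tilde h_s$ for each deck transformation $\gamma$. If the $h_s$ are homeomorphisms, the lift of the family $h_s^{-1}$ is inverse to $\tilde h_s$, again by uniqueness.
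\end{proof}

For $d\mid p$, the action $a_d$ covers $a_p^{p/d}$. Thus $\calE$ is closed under taking divisors.

The next lemma uses the standard operation of sweeping a cohomology class around a loop of maps.

\begin{lem}\label{gysin}
Suppose $p\neq 0$ and $[a_p]$ has finite order in $\pi_1(\Maps(\bm_p,\bm_p))$. Then for every connected cover $Y\to M$, multiplication by $\omega$ on $H^*(Y)$ satisfies
\begin{equation}\label{kerim}
\ker\omega\subset\operatorname{im}\omega .
\end{equation}
\end{lem}

\begin{proof}
Let $\pi:X\to Y$ be the pullback of $\bm_p$, with circle action $a$. By Lemma \ref{lift}, some power $a^k$, $k\geq 1$, is contractible through maps. For a loop of maps $b:S^1\times X\to X$, set
\[
\delta_b=\int_{S^1}\circ\ b^*:H^j(X)\to H^{j-1}(X).
\]
This operator is a homotopy invariant, vanishes for the constant loop, and satisfies $\delta_{b^k}=k\delta_b$. Hence $\delta_a=0$.

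The action map identifies the projection $S^1\times X\to X$ with the pullback of $\pi$ along $\pi$. By naturality of fiber integration, $\delta_a=\pi^*\pi_!$. The Gysin sequence gives $\operatorname{im}\pi_!=\ker\omega$ and $\ker\pi^*=\operatorname{im}\omega$, and (\ref{kerim}) follows.
\end{proof}

\subsection{Circle bundles in all dimensions}

\begin{thm}\label{main}
Let $M$ be a closed, connected, oriented smooth $2n$-manifold, and let $\omega\in H^2(M,\Z)$ satisfy $\omega^n\neq0$. If $p\in\calE$, then $1+z+\cdots+z^{p-1}$ divides $Q(z)$. Consequently:

(i) For $|p|\geq n+2$, the fiber rotation has infinite order in $\pi_1(\Homeo(\bm_p))$ and in $\pi_1(\Diff(\bm_p))$.

(ii) Every $p\in\calE$ divides $2^n(n+1)\omega^n$.

(iii) $\sum_{p\in\calE}\varphi(p)\leq n+1$.
\end{thm}

\begin{proof}
Let $[a_p]$ have finite order, and let $k$ be any positive multiple of this order. Then $a_p^{pk}$ is contractible through homeomorphisms. By Lemma \ref{lift}, $a_1^k$ is contractible through $\mu_p$-equivariant homeomorphisms of $P$. Therefore $E_k$ is equivariantly homeomorphic to $S^2\times P$. For $z\in\mu_p\setminus\{1\}$, (R1), (\ref{rhozero}) and Prop.~\ref{rhoprop} give
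\[
4k|F(z)|=|\sigma_k|\leq b_{n+2}(S^2\times M).
\]
Letting $k\to\infty$, we get $F(z)=0$. Thus $Q$ vanishes on $\mu_p\setminus\{1\}$, which proves the divisibility.

By Lemma \ref{Qlem}, $Q(1)\neq0$, so $Q$ is a nonzero polynomial of degree at most $n$. Hence $p-1\leq n$, which is (i). Since $1+\cdots+z^{p-1}$ is monic, it divides $Q$ in $\Z[z]$, and setting $z=1$ gives (ii). Finally, $Q$ vanishes at the $\varphi(p)$ primitive $p^{\rm th}$ roots of unity for each $p\in\calE\setminus\{1\}$, which gives (iii).
\end{proof}

\begin{cor}
Let $(M^{2n},\omega)$ be a closed integral symplectic manifold, and let $|p|\geq n+2$. Then $\pi_1(G)$ is infinite for every topological group $G$ which acts continuously on $\bm_p$ and contains the circle of fiber rotations. This applies to the isometry group of any invariant metric, and to the full group of contactomorphisms.
\end{cor}

\begin{proof}
The image of $[a_p]\in\pi_1(G)$ in $\pi_1(\Homeo(\bm_p))$ has infinite order.
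\end{proof}

In particular, the main theorem of \cite{EMR} holds with an explicit bound, and also holds when $\dim M\equiv2$ mod $4$.

\begin{thm}\label{euler}
If $\chi(M)\neq0$ and $|p|\geq3$, then for any $\omega$ the fiber rotation has infinite order in $\pi_1(\Diff(\bm_p))$. For $n\geq5$, it also has infinite order in $\pi_1(\Homeo(\bm_p))$.
\end{thm}

\begin{proof}
If $[a_p]$ had order $k$ in $\pi_1(\Diff(\bm_p))$, then $E_k/\mu_p\to S^2$ would be smoothly trivial, contradicting Prop.~\ref{torprop}. The second statement follows from Lemma \ref{smoothing}.
\end{proof}

Without a hypothesis on $\chi(M)$, Theorem \ref{main} cannot be improved. In fact, the bound in (iii) is essentially the only restriction on $\calE$.

\begin{thm}\label{sharp}
Let $n\geq5$ be odd. Let $S$ be a set of positive integers which contains $2$, is closed under taking divisors, and satisfies $\sum_{p\in S}\varphi(p)\leq n+1$. Then there is a closed, simply connected smooth $2n$-manifold $M$ and a class $\omega$ with $\omega^n\neq0$ such that $\calE(M,\omega)=S$. For $p\in S$, $[a_p]$ also has finite order in $\pi_1(\Diff(\bm_p))$.

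In particular, taking $S$ to be the set of divisors of $n+1$ shows that the bound $n+2$ in Theorem \ref{main} is optimal, both for $\Homeo$ and for $\Diff$.
\end{thm}

\noindent We prove this in Appendix A.

\begin{rem}
We do not claim that the manifolds in Theorem \ref{sharp} are symplectic. For a symplectic base with $n\geq3$ and $\chi(M)=0$, we do not know if any $p$ with $3\leq p\leq n+1$ can be exceptional. We also leave open the optimality of the bound $n+2$ for $n=3$ and for even $n\geq4$.
\end{rem}

\subsection{Circle bundles over $4$-manifolds and K\"ahler surfaces}

\begin{prop}\label{fourprop}
Let $\dim M=4$ and $\omega^2\neq0$. If $M$ is not homeomorphic to $\CP^2$, then $[a_p]$ has infinite order in $\pi_1(\Maps(\bm_p,\bm_p))$ for every $p$.
\end{prop}

\begin{proof}
Suppose the order is finite. Then $p\neq0$, and (\ref{kerim}) holds for all connected covers $Y\to M$.

First let $Y$ be a finite cover, so $\omega^2\neq0$ on $Y$. In degree two, (\ref{kerim}) says that the orthogonal complement $\omega^\perp$ for the intersection form lies in $\Q\omega$. Since $\omega\notin\omega^\perp$, we get $H^2(Y)=\Q\omega$. In degree one, (\ref{kerim}) says that $\omega$ is injective on $H^1(Y)$. If $0\neq u\in H^1(Y)$, Poincar\'e duality gives $v\in H^1(Y)$ with $uv\omega\neq0$. Then $uv$ is a nonzero multiple of $\omega$, which is impossible because $(uv)^2=0$. Thus $Y$ has Betti numbers $1,0,1,0,1$, and $\chi(Y)=3$. This applies in particular to $Y=M$.

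Suppose $\Gamma=\pi_1(M)$ is infinite, and let $Y$ be the universal cover. Then $H^1(Y)=0$, and $H^j(Y)=0$ for $j\geq4$. Hence $H^2(Y)$ and $H^3(Y)$ lie in $\ker\omega$, and (\ref{kerim}) gives $H^2(Y)=\Q\omega$ and $H^3(Y)=0$. Also $\omega\neq0$ in $H^2(Y)$, since $1\notin\operatorname{im}\omega$. Thus the classes $1,\omega\in H^*(M)$ restrict to a basis of $H^*(Y)$. By the Leray-Hirsch theorem for the fibration $Y\to M\to B\Gamma$, $H^*(M)$ is a free $H^*(B\Gamma)$-module of rank two. This contradicts $\dim H^*(M)=3$.

Therefore $\Gamma$ is finite. For the universal cover we get $3=\chi(Y)=3|\Gamma|$, so $M$ is simply connected with $b_2=1$. Since $M$ is smooth, it is homeomorphic to $\CP^2$ by Freedman's theorem \cite{Freedman}.
\end{proof}

\begin{thm}\label{four}
Let $M$ be a closed, connected, oriented smooth $4$-manifold, and let $\omega^2\neq0$. The fiber rotation has finite order in $\pi_1(\Homeo(\bm_p))$ if and only if $M$ is homeomorphic to $\CP^2$ and $p\omega$ is $\pm1$ or $\pm2$ times a generator of $H^2(M,\Z)$.
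\end{thm}

\begin{proof}
By Prop.~\ref{fourprop}, we may assume that $M$ is homeomorphic to $\CP^2$. A homeomorphism matching the Chern classes lifts to an equivariant homeomorphism of the circle bundles. It therefore suffices to show that $\calE(\CP^2,h)=\{1,2\}$.

By Example \ref{cpn}, the only root of $Q$ is $-1$, so $\calE\subset\{1,2\}$ by Thm.~\ref{main}. The loop $a_1$ lies in $SO(6)\subset\Diff(S^5)$, and $a_2$ lies in $SO(6)/\{\pm1\}\subset\Diff(\RP^5)$. Both Lie groups have finite fundamental group.
\end{proof}

\begin{cor}\label{kahler}
Let $(M,\omega)$ be a compact integral K\"ahler surface, and let $p\in\Z$. The fiber rotation has infinite order in $\pi_1(\Diff(\bm_p))$ unless $M=\CP^2$ and $p\omega\in\{\pm h,\pm2h\}$. In these cases $\bm_p$ is $S^5$ or $\RP^5$, and the order is finite.
\end{cor}

\begin{proof}
A compact K\"ahler surface homeomorphic to $\CP^2$ is biholomorphic to it, by Yau's theorem \cite{Yau}. Now apply Thm.~\ref{four} and the last paragraph of its proof.
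\end{proof}

\subsection{Examples}

\begin{exm}
Cor.~\ref{kahler} restores the statements of \cite{MRT} on $\pi_1(\Diff(\bm_p))$ for $T^4$, $S^2\times S^2$ and K3 surfaces. This includes $S^2\times S^3$, the bundle of class $(1,1)$ over $S^2\times S^2$. These cases only need Lemma \ref{gysin}. For $\CP^2$, the original form of \cite[Prop.~3.14(i)]{MRT} is correct for $|p|\geq3$, but fails for $p=\pm2$.
\end{exm}

\begin{exm}
The proof of Thm.~\ref{four} shows that $\calE(\CP^n,h)=\{1,2\}$ for all $n$, with finite order in $\pi_1(\Diff)$ for $p=1,2$. Thus the Hopf action on $S^{2n+1}/\mu_p$ has infinite order in $\pi_1(\Homeo)$ exactly when $p\geq3$, and Thm.~\ref{euler} is optimal in every dimension.
\end{exm}

\begin{exm}
Let $(M,\omega)$ be an integral K\"ahler manifold of complex dimension $n$ with $b_n>b_{n-2}$. Since $b_{n+2}=b_{n-2}$, there is a nonzero $u\in H^n(M)$ with $\omega u=0$. If $u=\omega v$, then $\omega^2v=0$, so $v=0$ by the hard Lefschetz theorem. Thus (\ref{kerim}) fails, and $\calE=\emptyset$.
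\end{exm}

\begin{exm}
Let $M=T^2\times\CP^{n-1}$ with $n\geq3$, and let $\omega$ be the sum of the positive generators of the two factors. Here $\chi(M)=0$ and $b_n=b_{n-2}$, so neither Thm.~\ref{euler} nor the last example applies. The factor $T^2$ multiplies $s(j)$ in (\ref{series}) by $2j$, so $F$ is obtained by applying $2z\,d/dz$ to the function for $\CP^{n-1}$. This gives
\[
Q(z)=2n(1+z)^{n-2}(1+2nz+z^2).
\]
The only root on the unit circle is $-1$, so $\calE\subset\{1,2\}$.
\end{exm}

\appendix

\section{Proof of Theorem \ref{sharp}}

We construct $M$ as an $S^2$-bundle with prescribed signature polynomial and zero Euler characteristic. We then show that for these bundles the polynomial is the only obstruction to finite order.

\subsection{Structure spaces}

Let $N$ be a closed, connected, oriented smooth manifold of dimension $d\geq11$. Let $\calS(N)$ and $\tilde\calS(N)$ be its topological structure space and its simple block structure space, based at the identity; see \cite{WW} for background. An element $x\in\pi_2\calS(N)$ is represented by a topological $N$-bundle $E\to S^2$ and a fiber homotopy equivalence $f:E\to S^2\times N$ which is the identity over the base point. Let $\tilde x$ be its image in $\pi_2\tilde\calS(N)$. Let $C(N)$ be the topological concordance group. We use the following results.

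\medskip
\noindent(S1) \cite{Wall,KS} The group $\pi_2\tilde\calS(N)$ is the simple structure set of $D^2\times N$ relative to its boundary, and lies in an exact sequence of abelian groups
\[
L^s_{d+3}(\Z[\pi_1N])\to\pi_2\tilde\calS(N)\to[(D^2\times N)/\partial,\,G/\Top].
\]
Rationally, the normal invariant is detected by the $L$-class. For a finite group, the multisignature has finite kernel on the even dimensional $L^s$-groups \cite[Thm.~13A.4]{Wall}.

\medskip
\noindent(S2) \cite[Thms.~1.1, 1.2, 6.1]{Steimle} There is a parametrized Whitehead torsion $\tau:\calS(N)\to\Omega\Wh(N)$. It is defined more generally for fiber homotopy equivalences from bundles of compact manifolds, and is additive under fiberwise gluing. Suppose $N\to B$ is a bundle of closed manifolds with connected base and fiber $i:\Lambda\subset N$. If $x$ is represented by a family of structures over $B$, with restriction $x_b$ to one fiber, then
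\[
\tau(x)=\chi(B)\,i_*\tau(x_b).
\]

\noindent(S3) A class $c\in\pi_1C(N)$ clutches a bundle $W_c\to S^2$ with fiber $N\times I$ and incoming boundary $S^2\times N$. Let $R_c:W_c\to S^2\times N$ be a fiberwise retraction. Then $c\mapsto\tau(R_c)$ is an injective homomorphism $\pi_1C(N)\to\pi_2\Omega\Wh(N)$. This is the stable parametrized $h$-cobordism theorem \cite{WJR}, in the form given in \cite[Part III]{DWW} and \cite{Steimle}, combined with concordance stability for smoothable manifolds of dimension $d\geq11$ \cite{Igusa,BuLa2}.

\medskip
\noindent(S4) If $\tilde x=0$, then $2x$ is represented by the restriction of some $R_c$ to the outgoing boundary $\partial_1W_c$. Indeed, $x$ comes from $\pi_2(\widetilde{\Homeo}(N)/\Homeo(N))$. By Hatcher's spectral sequence \cite[\S2]{Hatcher}, the quotient of this group by the image of $\pi_1C(N)$ is a subquotient of $H_1(\Z_2;\pi_0C(N))$, which is killed by $2$.

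\medskip
The next lemma is a form of the known rational splitting of $\calS(N)$ into a surgery part and a $K$-theory part in the stable range, cf.\ \cite{WW}.

\begin{lem}\label{double}
If $\tilde x=0$ and $\tau(x)=0$, then the bundle underlying $4x$ is trivial.
\end{lem}

\begin{proof}
Take $c$ as in (S4). The fiberwise double $W_c\cup_{\partial_1W_c}W_c$ has fiber $N\times I$, and both of its ends are $S^2\times N$. It is therefore $W_{c'}$ for some $c'\in\pi_1C(N)$, with retraction $R_c\cup R_c$, and $\partial_1W_{c'}$ is trivial. By additivity,
\[
\tau(R_{c'})=2\tau(R_c)-\tau(R_c|_{\partial_1W_c})=2\tau(R_c)-2\tau(x)=2\tau(R_c).
\]
By (S3), $c'=2c$. Hence $\partial_1W_{2c}$, which is the bundle underlying $4x$, is trivial.
\end{proof}

\subsection{Construction of $M$}

Write $n=2m+1$, so $m\geq2$. Let $P\to B$ be a principal $SU(2)$-bundle over a closed spin $4m$-manifold, and let $u\in H^4(B)$ be minus its second Chern class. Set $M=P/S^1$ for the diagonal circle in $SU(2)$, and let $\omega=c_1(P\to M)$.

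Then $M\to B$ is an $S^2$-bundle, and $\omega^2=u$. We orient the fibers so that $\omega$ integrates to $1$. The vertical tangent bundle has Euler class $2\omega$, so
\begin{equation}\label{LM}
L(M)=L(B)\,\frac{2\omega}{\tanh2\omega}.
\end{equation}
For $0\leq i\leq m$, set
\[
A_i=\la\omega^{2i+1}L(M),[M]\ra=\la u^i\,(1+\tfrac43u+\cdots)\,L(B),[B]\ra .
\]
These numbers define a homomorphism $A:\Omega^{\rm Spin}_{4m}(BSU(2))\to\Q^{m+1}$. Let $K$ be a K3 surface. For $B=\mathbb{HP}^j\times K^{m-j}$ with the tautological bundle from $\mathbb{HP}^j$, we have $A_i=0$ for $i>j$, and $A_j=\pm16^{m-j}$. Thus the image of $A$ spans $\Q^{m+1}$.

In the notation of (\ref{series}), $s(j)=\sum_iA_i(2j)^{2i+1}/(2i+1)!$. Hence $(A_i)\mapsto Q$ is linear and injective. By Lemma \ref{Qlem}, it takes values in the rational polynomials with $z^nQ(1/z)=Q(z)$. These form a space of dimension $m+1$, so each of them has a nonzero multiple which is realized by a bordism class. We apply this to
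\[
Q_S(z)=(1+z)^{r}\prod_{p\in S,\ p>1}\Phi_p(z),\qquad r=n+1-\sum_{p\in S}\varphi(p),
\]
where $\Phi_p$ is the cyclotomic polynomial.

After doubling the bordism class, we may assume that $B$ has even signature, and so even Euler characteristic. The space $B{\rm Spin}\times BSU(2)$ is $3$-connected and $4m\geq8$, so by surgery we may take $B$ to be $2$-connected. Connected sum with $S^3\times S^{4m-3}$ or $S^4\times S^{4m-4}$ changes $\chi(B)$ by $-2$ or $2$, and preserves the connectivity and the bordism class. We thus arrange that
\[
B\text{ is $2$-connected},\qquad\chi(B)=0,\qquad Q_{M,\omega}=\lambda Q_S\ \text{ with }\lambda\neq0 .
\]

Now $M$ is simply connected and $P$ is $2$-connected. Since $Q_S(1)>0$, Lemma \ref{Qlem} gives $\omega^n\neq0$. If $p\notin S$, then $Q_S$ does not vanish at a primitive $p^{\rm th}$ root of unity. Hence $\calE\subset S$ by Thm.~\ref{main}.

\subsection{The loops have finite order}

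Fix $p\in S$, and set $N=\bm_p=P/\mu_p$. This manifold has dimension $d=4m+3\geq11$ and fundamental group $\mu_p$. It fibers over $B$ with fiber $\Lambda=SU(2)/\mu_p$, and $a_p$ is a loop of maps over $B$.

\medskip
\noindent{\it Step 1: a power of $a_p$ is contractible through maps over $B$.} The self-maps of $N$ over $B$ are the sections of the $\Lambda$-bundle $N\times_BN\to N$. By obstruction theory, the fundamental group of this section space is built from subquotients of the groups $H^i(N;\pi_{i+1}\Lambda)$, with local coefficients. For $i\neq2$ the coefficients are finite. For $i=2$ the group is finite because $H^2(P)=0$. So this fundamental group is finite, and $a_p^{pk}$ is contractible through maps over $B$ for some $k\geq1$.

The contraction gives a fiber homotopy equivalence
\[
f:E=E_k/\mu_p\to S^2\times N\quad\text{over }S^2\times B,
\]
and hence a class $x\in\pi_2\calS(N)$. Replacing $x$ by a positive multiple pulls $f$ back along a self-map of $S^2$. This multiplies $k$ by the same integer and keeps $f$ over $B$. We make such replacements freely.

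\medskip
\noindent{\it Step 2: $\tilde x$ has finite order.} The manifold $E$ is a circle bundle over $S^2\times M$ with Chern class $p(\omega+kt)$, so $L(E)$ is the pullback of $L(M)$. In $H^*(E)$ we have $\omega=-kt$, and so $\omega^2=0$. By (\ref{LM}), $L(E)$ is the pullback of $L(B)$. The case $k=0$ gives the same for $S^2\times N$. As $f$ is a map over $B$, we get $f^*L(S^2\times N)=L(E)$. The map $H^*(D^2\times N,\partial)\to H^*(S^2\times N)$ is injective, so the normal invariant of $\tilde x$ has finite order.

By (S1), we may assume that $\tilde x$ is the image of some $\theta\in L^s_{4m+6}(\Z[\mu_p])$. Wall realization gives a normal cobordism $Z$ from $S^2\times N$ to $E$ with surgery obstruction $\theta$. The multisignature of $\theta$ is $z\mapsto\Sign(z,\tilde Z)$, where $\tilde Z$ is the $\mu_p$-cover. It vanishes at $z=1$, since $\dim Z\equiv2$ mod $4$. For $z\neq1$, (R1), (\ref{rhozero}) and Prop.~\ref{rhoprop} with $n$ odd give
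\[
\Sign(z,\tilde Z)=\rho(z,E_k)=4kF(z)=0,
\]
because the order of $z$ divides $p$ and so lies in $S$. By (S1), $\theta$ has finite order. After another replacement, $\tilde x=0$.

\medskip
\noindent{\it Step 3: conclusion.} The class $x$ is represented by a family of structures over $B$, and $\chi(B)=0$. Thus $\tau(x)=0$ by (S2). By Lemma \ref{double}, the bundle with clutching function $a_p^{4pk}$ is topologically trivial, so $p\in\calE$. By Lemma \ref{smoothing} below, $[a_p]$ also has finite order in $\pi_1(\Diff(N))$. This proves Theorem \ref{sharp}.\qed

\section{Diffeomorphisms and homeomorphisms}

We record a standard consequence of smoothing theory, used in Theorems \ref{euler} and \ref{sharp}.

\begin{lem}\label{smoothing}
Let $N$ be a closed smooth manifold of dimension $d\geq11$. Then the kernel of $\pi_1(\Diff(N))\to\pi_1(\Homeo(N))$ is a torsion group.
\end{lem}

\begin{proof}
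The kernel is a quotient of $\pi_2(\Homeo(N)/\Diff(N))$. By smoothing theory \cite{BuLa1}, \cite[Essay V]{KS}, this is $\pi_2$ of the space of sections of a bundle over $N$ with fiber $\Top(d)/O(d)$. By obstruction theory, it suffices to show that $\pi_j(\Top(d)/O(d))$ is torsion for $2\leq j\leq d+2$.

For $j\leq d+1$, this group is the finite group $\pi_j(\Top/O)$ \cite[Essay V]{KS}. For $j=d+2$, it is $\pi_1(\Diff_\partial(D^d))$ by Morlet's theorem \cite{BuLa1}. This group is torsion by the calculation of Farrell and Hsiang \cite{FH}, since degree one lies in Igusa's stable range for $d\geq11$ \cite{Igusa}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} M. F. Atiyah and I. M. Singer, {\it The index of elliptic operators III}, Ann. of Math. {\bf 87} (1968), 546--604.

\bibitem{BL} J.-M. Bismut and J. Lott, {\it Flat vector bundles, direct images and higher real analytic torsion}, J. Amer. Math. Soc. {\bf 8} (1995), 291--363.

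\bibitem{Bunke} U. Bunke, {\it Equivariant higher analytic torsion and equivariant Euler characteristic}, Amer. J. Math. {\bf 122} (2000), 377--401.

\bibitem{BuLa1} D. Burghelea and R. Lashof, {\it The homotopy type of the space of diffeomorphisms I}, Trans. Amer. Math. Soc. {\bf 196} (1974), 1--36.

\bibitem{BuLa2} D. Burghelea and R. Lashof, {\it Stability of concordances and the suspension homomorphism}, Ann. of Math. {\bf 105} (1977), 449--472.

\bibitem{CS} R. Casals and O. Sp\'a\v cil, {\it Chern-Weil theory and the group of strict contactomorphisms}, J. Topol. Anal. {\bf 8} (2016), 59--87.

\bibitem{DWW} W. Dwyer, M. Weiss and B. Williams, {\it A parametrized index theorem for the algebraic $K$-theory Euler class}, Acta Math. {\bf 190} (2003), 1--104.

\bibitem{EMR} S. Egi, Y. Maeda and S. Rosenberg, {\it The geometry of loop spaces III: Isometry groups of contact manifolds}, SIGMA {\bf 22} (2026), 054; arXiv:2011.01800.

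\bibitem{FH} F. T. Farrell and W.-C. Hsiang, {\it On the rational homotopy groups of the diffeomorphism groups of discs, spheres and aspherical manifolds}, Proc. Sympos. Pure Math. {\bf 32}, Part 1 (1978), 325--337.

\bibitem{Freedman} M. H. Freedman, {\it The topology of four-dimensional manifolds}, J. Differential Geom. {\bf 17} (1982), 357--453.

\bibitem{Goette} S. Goette, {\it Torsion invariants for families}, arXiv:0804.3020.

\bibitem{Hatcher} A. E. Hatcher, {\it Concordance spaces, higher simple-homotopy theory, and applications}, Proc. Sympos. Pure Math. {\bf 32}, Part 1 (1978), 3--21.

\bibitem{HJ} W.-C. Hsiang and B. Jahren, {\it A note on the homotopy groups of the diffeomorphism groups of spherical space forms}, Lecture Notes in Math. {\bf 967}, Springer, 1982, 132--145.

\bibitem{Igusa} K. Igusa, {\it The stability theorem for smooth pseudoisotopies}, $K$-Theory {\bf 2} (1988), 1--355.

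\bibitem{KS} R. C. Kirby and L. C. Siebenmann, {\it Foundational Essays on Topological Manifolds, Smoothings, and Triangulations}, Ann. of Math. Studies {\bf 88}, Princeton, 1977.

\bibitem{Ma} X. Ma, {\it Functoriality of real analytic torsion forms}, Israel J. Math. {\bf 131} (2002), 1--50.

\bibitem{MRT} Y. Maeda, S. Rosenberg and F. Torres-Ardila, {\it The geometry of loop spaces II: Characteristic classes}, Adv. Math. {\bf 287} (2016), 485--518; arXiv:1407.2491.

\bibitem{MRTc} Y. Maeda, S. Rosenberg and F. Torres-Ardila, {\it The geometry of loop spaces II: Corrections}, arXiv:2405.00651.

\bibitem{Steimle} W. Steimle, {\it Higher Whitehead torsion and the geometric assembly map}, J. Topol. {\bf 7} (2014); arXiv:1105.2116.

\bibitem{WJR} F. Waldhausen, B. Jahren and J. Rognes, {\it Spaces of PL Manifolds and Categories of Simple Maps}, Ann. of Math. Studies {\bf 186}, Princeton, 2013.

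\bibitem{Wall} C. T. C. Wall, {\it Surgery on Compact Manifolds}, 2nd ed., Math. Surveys Monogr. {\bf 69}, Amer. Math. Soc., 1999.

\bibitem{WW} M. Weiss and B. Williams, {\it Automorphisms of manifolds}, Surveys on Surgery Theory, Vol.~2, Ann. of Math. Studies {\bf 149}, Princeton, 2001, 165--220.

\bibitem{Yau} S.-T. Yau, {\it Calabi's conjecture and some new results in algebraic geometry}, Proc. Nat. Acad. Sci. U.S.A. {\bf 74} (1977), 1798--1799.

\end{thebibliography}

\end{document}
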